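\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\csn}{\textup{\texttt{cs}}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tight time bounds for connected searching of weighted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an optimal connected search strategy for a weighted tree with $n$ vertices and maximum degree $\Delta$ can be found in $O(2^{\Delta}n\log n)$ time. For bounded degree this replaces the earlier $O(n^3\log n)$ bound by $O(n\log n)$, which is optimal in the comparison model. The base $2$ is optimal unless exhaustive search for CNF formulas of unbounded width can be sped up exponentially. For arbitrary degree, where a $3$-approximation was known, we give a $(1+\eps)$-approximation whose running time is $2^{O(\eps^{-1}\log^2(1/\eps))}$ times a polynomial. The power of $1/\eps$ is optimal under the Satisfiability Hypothesis.
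\end{abstract}

\section{Introduction}
\label{sec:intro}

In edge searching, introduced by Parsons~\cite{Parsons}, a team of searchers has to catch a fast and invisible fugitive hiding in a graph. A search is \emph{connected} if the edges known to be free of the fugitive form a connected subgraph at all times. In a weighted graph, the weight of an edge is the number of searchers needed to clear it, and the weight of a vertex is the number needed to guard it. The size of the smallest team that can carry out a connected search of $G$ is denoted by $\csn(G)$.

Barri\`ere, Flocchini, Fraigniaud and Santoro~\cite{BFFS} studied this problem on weighted trees and proved that recontamination does not help there. Their algorithm does not always give an optimal strategy when weights are present~\cite{KC,D11}. Dereniowski~\cite{D11} proved that the problem is strongly NP-hard, and solved it in $O(n^3\log n)$ time for trees of bounded degree by examining all orderings of the edges at each vertex. He asked for good approximations and later obtained the ratio $3$~\cite{D12}, which is still the ratio quoted in~\cite{DY}.

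A closely related problem is weighted one-shot pebbling, also called peak memory scheduling. Jin, Purohit, Svitkina, Vee and Wang~\cite{Jin} solve it in $2^{O(d\log d)}n^{O(1)}$ time on series-parallel graphs of out-degree $d$. They give faster algorithms for out-trees and for parallel compositions of paths, in the latter case with running time $2^dn^{O(1)}$. A single-exponential dependence on the degree thus has a precedent in that model, where the starting vertex is prescribed.

Our main result is an $O(2^\Delta n\log n)$-time exact algorithm that handles all starting vertices at once, together with a matching lower bound for each of the two factors. We also answer the approximation question with a scheme that runs in time $2^{O(\eps^{-1}\log^2(1/\eps))}$ times a polynomial, and we show that the exponent cannot be reduced to $(1/\eps)^{1-\gamma}$ for any $\gamma>0$. The two exponential lower bounds are conditional. They do not use the Exponential Time Hypothesis, for which refutations have recently been announced (see~\cite{MIT}), but two hypotheses that remain open.

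Several ingredients come from earlier work. Extending a strategy greedily by partial strategies that reduce the number of guards is the idea of~\cite{D11}. Merging such partial strategies in the order of their requirements goes back to the hills and valleys of Liu~\cite{Liu} and is also central to~\cite{Jin}. We further use dynamic programming over subsets~\cite{HK}, heavy paths~\cite{ST}, fast merging of balanced trees~\cite{BT} and path copying~\cite{DSST}.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:thresholds} derives a recurrence for the search number. Section~\ref{sec:exact} contains the exact algorithm and Section~\ref{sec:approx} the approximation scheme. The lower bounds are proved in Section~\ref{sec:hard}.

\section{Preliminaries}
\label{sec:prelim}

Let $T$ be a tree with $n\geq3$ vertices, maximum degree $\Delta$, and positive integer weights $w$ on its vertices and edges. The set of neighbors of $v$ is $\Gamma(v)$. Logarithms are binary. In the exact algorithm, additions, subtractions and comparisons of numbers take unit time.

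\begin{definition}
At the start of a \emph{connected $k$-search strategy}, all edges are contaminated and $k$ searchers stand on one vertex. In each step some searchers slide along an edge. At least $w(e)$ of them are required if the edge $e$ is contaminated, and they clear it. A clear edge is recontaminated if one of its ends $v$ meets a contaminated edge and holds fewer than $w(v)$ searchers. The clear edges must always form a connected subgraph, and in the end all edges must be clear. The least $k$ for which such a strategy exists is $\csn(T)$.
\end{definition}

Every weighted tree has an optimal strategy without recontamination~\cite{BFFS}. As in~\cite{D11}, we consider only such strategies and list only the moves that clear an edge. A vertex is \emph{guarded} if it has been reached and meets a contaminated edge. Leaves never need guards, so we reset their weights to $0$. Clearing an edge from $v$ to $c$ then takes
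\[a(v,c)=\max\{w(vc),w(c)\}\]
searchers, in addition to those that guard vertices other than $c$ after the move. We describe a strategy through the parts of the tree that it has yet to clear.

\begin{definition}
A \emph{piece} is a pair $P=(v,U)$, where $v$ is not a leaf and $\emptyset\neq U\subseteq\Gamma(v)$. It stands for the subtree formed by $v$ and the components of $T-v$ that meet $U$. Its weight is $w(v)$. A \emph{configuration} $F$ is a set of vertex-disjoint pieces, and $w(F)$ is their total weight.
\end{definition}

We identify $P$ with $\{P\}$ and write $P_{vc}=(c,\Gamma(c)\setminus\{v\})$. Pairs with an empty second component are omitted from configurations. A \emph{move} in $F$ picks $P=(v,U)\in F$ and $c\in U$, clears $vc$, and so replaces $P$ by
\[P/c=\{(v,U\setminus\{c\}),\,P_{vc}\}.\]
Its cost is $w(F)-w(v)+\mu(P,c)$, where $\mu(P,c)=w(v)+a(v,c)$ if $|U|\geq2$, and $\mu(P,c)=a(v,c)$ if $|U|=1$. This cost is at least the weight of the new configuration.

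A \emph{partial strategy} from $F$ is a sequence of moves. Its cost is the maximum of $w(F)$ and the costs of its moves. Let $\opt(F)$ be the least cost of getting from $F$ to the empty configuration. The number of searchers needed when the search starts at $r$ is
\begin{equation}\label{eq:start}
\begin{cases}
\opt((r,\Gamma(r)))&\text{if $r$ is not a leaf,}\\
\max\{a(r,v),\opt(P_{rv})\}&\text{if $\Gamma(r)=\{v\}$,}
\end{cases}
\end{equation}
and $\csn(T)$ is the minimum of these numbers.

\section{Searching trees -- thresholds and profiles}
\label{sec:thresholds}

We attach one number to each piece. Informally, it tells how many free searchers are needed to reduce the number of guards in the piece. Nonnegative integers $y$ are called \emph{levels}.

\begin{definition}
The \emph{threshold} $h(P)$ and the \emph{profile} $R_P$ of a piece $P=(v,U)$ are defined by recursion on the number of its edges. For a configuration $F$ let $R_F=\sum_{P\in F}R_P$. With $w=w(v)$ and $c\in U$, put
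\begin{equation}\label{eq:h}
h(P,c)=\max\Big(\{w,\mu(P,c)\}\cup\{y+R_{P/c}(y)\colon y\geq0,\ R_{P/c}(y)\geq w\}\Big)-w.
\end{equation}
Let $h(P)=\min_{c\in U}h(P,c)$, and let $c(P)$ attain this minimum. Finally, $R_P(y)=w$ for $0\leq y\leq h(P)$, and $R_P(y)=R_{P/c(P)}(y)$ for $y>h(P)$.
\end{definition}

By induction, profiles vanish at large levels, so the maximum is finite. Write $R_{vc}$ for the profile of $P_{vc}$, which is zero if $c$ is a leaf, and let $S_{v,U}=\sum_{c\in U}R_{vc}$.

\begin{lemma}\label{lem:profile}
If $P=(v,U)$ and $y>h(P)$, then $R_P(y)=S_{v,U}(y)<w(v)$. Every profile is nonincreasing.
\end{lemma}
\begin{proof}
We use induction on the number of edges. Let $c=c(P)$. By~(\ref{eq:h}), every $y$ with $R_{P/c}(y)\geq w(v)$ satisfies $y\leq h(P)$, which gives the inequality. If $|U|\geq2$, this applies to $y=h(v,U\setminus\{c\})$. Hence, above $h(P)$, the profile of $(v,U\setminus\{c\})$ equals $S_{v,U\setminus\{c\}}$, which gives the equality. For $|U|=1$ the equality is immediate. Monotonicity follows.
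\end{proof}

Let $z=h(v,U\setminus\{c\})$ if $|U|\geq2$, and $z=-1$ otherwise. By Lemma~\ref{lem:profile}, $R_{P/c}(y)$ equals $w+R_{vc}(y)$ for $y\leq z$ and $S_{v,U}(y)$ for $y>z$. Ignoring maxima over empty sets, we can rewrite~(\ref{eq:h}) as
\begin{equation}\label{eq:rec}
\begin{split}
w+h(P,c)=\max\Big\{w,\ \mu(P,c),\ &w+\max_{0\leq y\leq z}\big(y+R_{vc}(y)\big),\\
&\max_{y>z,\ S_{v,U}(y)\geq w}\big(y+S_{v,U}(y)\big)\Big\}.
\end{split}
\end{equation}

\begin{lemma}\label{lem:barrier}
A partial strategy from $F$ that reaches a configuration of weight less than $R_F(y)$ costs at least $y+R_F(y)$.
\end{lemma}
\begin{proof}
Let $K$ be the cost. We use induction on the number of edges in $F$, for all $y$ simultaneously. There is nothing to prove for $F=\emptyset$.

Suppose that $F$ has at least two pieces. Consider the first move after which the remains of some $P\in F$ weigh less than $R_P(y)$. Up to and including this move, the remains of each other piece $P'$ weigh at least $R_{P'}(y)$. The moves made so far inside $P$ therefore form a partial strategy from $P$ of cost at most $K-(R_F(y)-R_P(y))$. By induction this cost is at least $y+R_P(y)$, as required.

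Now let $F=\{P\}$ with $P=(v,U)$, and let the first move clear $vc$. Induction applied to $P/c$ gives
\[K\geq y'+R_{P/c}(y')\quad\text{whenever }R_{P/c}(y')\geq R_P(y).\]
Since $R_P(y)\leq w(v)$, it follows from~(\ref{eq:h}) that $K\geq w(v)+h(P,c)\geq w(v)+h(P)$. This settles the case $y\leq h(P)$. If $y>h(P)$, then $R_P(y)=S_{v,U}(y)<w(v)$, while $R_{P/c}(y)$ is either at least $w(v)$ or equal to $S_{v,U}(y)$. So we may take $y'=y$.
\end{proof}

Let $F[y]$ be obtained from $F$ by replacing a piece $P$ with $h(P)<y$ by $P/c(P)$ for as long as possible. By the definition of profiles, $w(F[y])=R_F(y)$. Also $F[0]=F$, and $F[y]$ is empty for large $y$.

\begin{lemma}\label{lem:sweep}
\textup{(a)} For each piece $P$ there is a partial strategy from $P$ to $P[h(P)+1]$ of cost at most $w(P)+h(P)$. We call it the \emph{block} of $P$.

\textup{(b)} There is a partial strategy from $F[y]$ to $F[y+1]$ of cost at most $y+R_F(y)$.
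\end{lemma}
\begin{proof}
Part (b) follows from (a) applied to the pieces of $F[y]$ with threshold $y$. We run their blocks one after another. Each block needs at most $y$ searchers beyond the current weight, and it lowers this weight by Lemma~\ref{lem:profile}.

We prove (a) by induction on the number of edges. Move to $F=P/c(P)$, whose pieces are smaller than $P$, and apply (b) for $y=0,\ldots,h(P)$. The first move and the levels with $R_F(y)\geq w(P)$ meet the bound by~(\ref{eq:h}). The remaining levels meet it because $y\leq h(P)$.
\end{proof}

\begin{corollary}\label{cor:opt}
For each piece $P$ we have $\opt(P)=\max\{y+R_P(y)\colon R_P(y)>0\}$. An optimal strategy is obtained by repeatedly replacing a piece $P'$ of smallest threshold by $P'/c(P')$, with ties broken in favor of a most recently created piece.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:barrier} gives the lower bound and Lemma~\ref{lem:sweep}(b) the upper bound. When the rule selects $P'$, all other pieces have thresholds at least $h(P')$ and are older than the pieces that will arise from $P'$. So the rule stays inside $P'$ until it reaches $P'[h(P')+1]$. By induction it performs the blocks level by level, as in Lemma~\ref{lem:sweep}.
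\end{proof}

\section{An exact algorithm}
\label{sec:exact}

We compute $h(v,U)$ and $c(v,U)$ for all pieces. Suppose that, for one vertex $v$, all functions $S_{v,U}$ are stored so that two kinds of queries take $O(\log n)$ time: the maximum of $y+S_{v,U}(y)$ over an interval, and the last level at which $S_{v,U}$ is at least a given number. Then~(\ref{eq:rec}), applied to the sets $U$ in order of size, gives all thresholds at $v$ in $O(2^\Delta|\Gamma(v)|\log n)$ time. This sums to $O(2^\Delta n\log n)$. It remains to build the functions. Each may have $\Omega(n)$ steps, so their representations have to share memory.

We represent a step function $f$ by a binary tree whose leaves are consecutive intervals on which $f$ is constant. Each node stores its interval and an offset, and the value at a leaf is the sum of the offsets on its path from the root. A node also stores the maximum of $y+f(y)$ and the minimum of $f(y)$ on its interval, not counting the offsets of its proper ancestors. Nodes are copied instead of being overwritten, so operations preserve their arguments. Adding a constant takes $O(1)$ time. Both queries take time proportional to the height. So does \emph{cutting} at $\theta$, that is, separating the levels up to $\theta$ from the rest, and this does not increase the height.

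Our representations have two tiers. The \emph{top} is an AVL tree, and its leaves are the roots of subtrees called \emph{chunks}, which are never rebalanced. A chunk is \emph{trivial} if it is a single leaf. Nodes of the top also store the number of chunks below them. Tops are split and joined in logarithmic time by the standard procedures, with offsets pushed down along the way.

\begin{lemma}\label{lem:multicut}
Suppose that a representation has at most $M$ chunks, and that at most $s\leq M$ sorted places are given, none of them inside a nontrivial chunk. In $O(s\log(2M/s))$ time we can cut at all these places, add a constant to each part, and join the parts again. The places may be given by level or by their rank among the chunk boundaries.
\end{lemma}
\begin{proof}
Cut at the median place, recurse on both sides, and join the results. At depth $i$ of the recursion there are at most $2^i$ tops, with at most $2M$ chunks in total. By concavity of the logarithm they take $O(2^i\log(8M/2^i))$ time. Summing over $i\leq1+\log s$ gives the bound.
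\end{proof}

Root $T$ at a leaf $\rho$. Let $T_v$ be the subtree of $v$ and its descendants, and let $n_v$ be its number of vertices. Each non-leaf vertex has one \emph{heavy} child, chosen to maximize $n_c$. All other vertices except $\rho$ are \emph{light}, including the child of $\rho$. Let $t(v)$ be the nearest light vertex on the path from $v$ to $\rho$, possibly $v$ itself. If $c$ is a light child of $v\neq\rho$, put
\[\lambda_c=\log(n_{t(v)}/n_c)\geq1.\]
Along a path from the root these numbers telescope, so their sum is at most $\log n$. Consequently
\begin{equation}\label{eq:light}
\sum_c n_c\lambda_c\leq n\log n.
\end{equation}

For a vertex $v$ with parent $u$ write
\[A_v=R_{vu},\qquad D_v=R_{uv},\qquad B_v=S_{v,\Gamma(v)\setminus\{u\}},\qquad C_v=S_{v,\Gamma(v)}=A_v+B_v.\]
We call $\alpha_v=h(P_{vu})$ the \emph{upper} and $\beta_v=h(P_{uv})$ the \emph{lower} threshold of $v$, when these pieces exist. By Lemma~\ref{lem:profile}, $D_v$ is $B_v$ with its values on $[0,\beta_v]$ replaced by $w(v)$. In the same way $A_v$ is $S_{u,\Gamma(u)\setminus\{v\}}=C_u-D_v$ with its values on $[0,\alpha_v]$ replaced by $w(u)$. Such a replacement takes one cut and one join. It also follows that
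\begin{equation}\label{eq:heavy}
C_v(y)=\begin{cases}B_v(y)+w(u)&\text{for }y\leq\alpha_v,\\
C_u(y)+(B_v-D_v)(y)&\text{for }y>\alpha_v.\end{cases}
\end{equation}

The algorithm has three steps.
\begin{description}
\item[Step 1.] Process the non-leaf vertices $v$ from the bottom up. Build $S_{v,U}$ for all sets $U$ of children, starting from zero or from the function $D$ of the heavy child, and adding one function $D_c$ of a light child at a time. Compute the thresholds of these sets, and then $D_v$.
\item[Step 2.] Process the non-leaf vertices $v$ from the top down, starting with the child of $\rho$, for which $A_v=0$.
\begin{enumerate}
\item[(i)] If $v$ is heavy, obtain $C_v$ from~(\ref{eq:heavy}). If $v$ is light, first \emph{regroup} $A_v$: cut it at the lower thresholds of the vertices of $T_v$ and at up to $n_v$ evenly spaced chunk boundaries, and make the parts the chunks of a new balanced top. Then add $B_v$ to get $C_v$.
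\item[(ii)] Build $S_{v,U}$ for the sets $U$ that contain the parent. If $U$ contains the heavy child, start from $C_v$ and subtract functions $D_c$ of light children. Otherwise start from $A_v$ and add them.
\item[(iii)] Compute the remaining thresholds at $v$, and $A_c$ for each child $c$.
\end{enumerate}
\item[Step 3.] Evaluate~(\ref{eq:start}) for each $r$ by Corollary~\ref{cor:opt}. Run the rule of that corollary from a best starting vertex.
\end{description}
In Steps 1 and 2(ii), each new function is obtained from an earlier one by a single addition or subtraction.

\begin{lemma}\label{lem:shape}
Each function $S_{v,U}$, and each $A_c$ built at $v$, has $O(n_t)$ chunks, where $t=t(v)$. No cut at a lower threshold of a vertex of $T_t$ falls inside a nontrivial chunk of these functions. All representations have height $O(\log n)$.
\end{lemma}
\begin{proof}
In Step 1 all chunks are trivial, and their boundaries are lower thresholds of vertices of $T_v$. Consider Step 2 at the vertices $v$ with $t(v)=t$. Every nontrivial chunk is a part of a chunk of the regrouped $A_t$, shifted by a constant. This gives the second claim. Every chunk boundary is one of the at most $2n_t$ places used in the regrouping, or the upper threshold of a vertex of $T_t$. This gives the first claim.

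The maximum height of a chunk can grow only in a regrouping. When $A_c$ is regrouped for a light child $c$ of $v$, each part contains $O(n_t/n_c)$ old chunks, because of the evenly spaced cuts. So this height grows by $O(\lambda_c)$. The increments along a path from the root sum to $O(\log n)$.
\end{proof}

\begin{lemma}\label{lem:time}
The algorithm runs in $O(2^\Delta n\log n)$ time.
\end{lemma}
\begin{proof}
For a light child $c$, the function $D_c$ has at most $n_c$ steps, separated by lower thresholds of vertices of $T_c$. By Lemmas~\ref{lem:multicut} and~\ref{lem:shape}, adding or subtracting it takes $O(n_c\lambda_c)$ time, and this is done at most $2^\Delta$ times. Regrouping $A_c$ and adding $B_c$ also take $O(n_c\lambda_c)$ time, or $O(n)$ for the child of $\rho$. By~(\ref{eq:light}) the total is $O(2^\Delta n\log n)$. The sorted lists needed for regrouping take $O(n\log n)$ time to prepare: after Step 1, sort all lower thresholds and append each to the lists of its $O(\log n)$ light ancestors.

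Let $e_v$ be the number of boundaries of $B_v$ that are discarded when $D_v$ is formed. Each vertex creates at most one new boundary in Step 1, so $\sum_ve_v\leq n$. The function $B_v-D_v$ vanishes above $\beta_v$ and has at most $e_v+1$ steps up to $\beta_v$. Adding these steps one by one, we evaluate~(\ref{eq:heavy}) in $O((e_v+1)\log n)$ time, which sums to $O(n\log n)$.

The computation of thresholds was bounded at the start of this section. Forming $A_v$ and $D_v$ and evaluating~(\ref{eq:start}) take $O(\log n)$ time per vertex. The final strategy is produced with a heap in $O(n\log n)$ time.
\end{proof}

Corollary~\ref{cor:opt} and Lemma~\ref{lem:time} give our main result.

\begin{theorem}\label{thm:exact}
For a weighted tree with $n$ vertices and maximum degree $\Delta$, one can find an optimal connected search strategy, as well as the optimal number of searchers for every starting vertex, in $O(2^\Delta n\log n)$ time.\qed
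\end{theorem}

\section{Approximation scheme for arbitrary trees}
\label{sec:approx}

Let $0<\eps\leq1/2$ and $\delta=\eps/13$. We try every starting vertex and root $T$ there. Let $P_v$ be the piece formed by a non-leaf vertex $v$ and its children, and let $R_v$ be its profile. By~(\ref{eq:start}), it suffices to clear each $P_v$ at cost at most $(1+\eps)\opt(P_v)$. The main difficulty is that blocks may be deeply nested, so that errors could add up. We charge the error made at $v$ to the guards standing at $v$ and in those of its branches where no move is being made.

From the bottom up we compute integers $\hat h(v)\geq0$. They define configurations $F_v(y)$ as follows. For a leaf, $F_v(y)=\emptyset$. Otherwise $F_v(y)=\{P_v\}$ if $y\leq\hat h(v)$, and $F_v(y)=\bigcup_iF_i(y)$, over the children $i$ of $v$, if $y>\hat h(v)$. Let $Q_v(y)=w(F_v(y))$. We maintain two conditions.
\begin{enumerate}
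\item[(A1)] $\hat h(v)\leq h(P_v)$ and $\sum_iQ_i(\hat h(v)+1)<w(v)$.
\item[(A2)] We know a partial strategy from $P_v$ to $F_v(\hat h(v)+1)$ of cost at most $(1+\eps)(w(v)+\hat h(v))$.
\end{enumerate}
By (A1), Lemma~\ref{lem:profile} and induction, $Q_v$ is nonincreasing and $Q_v\leq R_v$. As in Lemma~\ref{lem:sweep}(b), condition (A2) lets us \emph{advance} from $F_v(y)$ to $F_v(y+1)$ at cost at most
\begin{equation}\label{eq:advance}
(1+\eps)(y+Q_v(y)).
\end{equation}
Only $O(n)$ levels involve any moves. By Corollary~\ref{cor:opt}, advancing until the configuration is empty costs at most $(1+\eps)\opt(P_v)$.

Fix a vertex $v$ whose children have been processed, put $w=w(v)$, and let $x\geq0$ be a candidate for $\hat h(v)$. For a child $i$ define
\[H_i(y)=\max\Big\{a(v,i),\ \max_{0\leq z\leq y}\big(z+Q_i(z)\big)\Big\}.\]
A level $y$ is \emph{admissible} for $i$ if $H_i(y)\leq x$ and $Q_i(y)\leq2w$. A \emph{plan} consists of a child $\ell$ to be entered last, an order of the other children, and an admissible level $y_i$ for each $i\neq\ell$. We write $r_i=Q_i(y_i)$ and $s_i=x-H_i(y_i)\geq0$. Let $p_i$ be the sum of $r_j$ over the children $j$ that precede $i$.

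\begin{lemma}\label{lem:plan}
If $x\geq h(P_v)$, then there is a plan such that
\begin{enumerate}
\item[\textup{(P1)}] $\sum_{i\neq\ell}r_i\leq3w/\delta$;
\item[\textup{(P2)}] $w+p_i\leq(1+\delta)(w+s_i)$ for each $i\neq\ell$;
\item[\textup{(P3)}] $a(v,\ell)+\sum_{i\neq\ell}r_i\leq w+x$;
\item[\textup{(P4)}] $y+Q_\ell(y)+\sum_{i\neq\ell}\min\{r_i,Q_i(y)\}\leq w+x$ for $0\leq y\leq x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U_1$ be the set of all $d$ children. For $j=1,\ldots,d$ put $c_j=c(v,U_j)$, $U_{j+1}=U_j\setminus\{c_j\}$ and $z_{j-1}=h(v,U_j)$. Let $z_d=-1$. From~(\ref{eq:rec}), Lemma~\ref{lem:profile} and $Q_i\leq R_i$ we get $a(v,c_j)\leq w+z_{j-1}$ and
\begin{align}
H_{c_j}(z_j)&\leq z_{j-1}&&\text{for }j<d,\label{eq:z1}\\
y+\textstyle\sum_{i\in U_j}Q_i(y)&\leq w+z_{j-1}&&\text{for }z_j<y\leq z_{j-1},\label{eq:z2}\\
\textstyle\sum_{i\in U_j}Q_i(y)&<w&&\text{for }y>z_{j-1}.\label{eq:z3}
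\end{align}
For $0\leq j<d$ let $\sigma_j=\sum_{l=1}^jQ_{c_l}(z_l)$. By~(\ref{eq:z1}), we have $x\geq z_0\geq z_1\geq\cdots$ and $\sigma_j+z_j\leq x$.

Let $b$ be the least index such that $b=d$, or $Q_{c_b}(z_b)\geq2w$, or $\sigma_b\geq2w/\delta$. Take $\ell=c_b$. The order starts with $c_1,\ldots,c_{b-1}$, at the levels $z_1,\ldots,z_{b-1}$. These levels are admissible, and $p_{c_j}=\sigma_{j-1}\leq x-z_{j-1}\leq s_{c_j}$, which gives (P2) for them.

If $b<d$, the children in $U_{b+1}$ follow, all at the level $z_b+1$. Their values $r_i$ sum to less than $w$ by~(\ref{eq:z3}). This gives (P1), which is clear also for $b=d$. We claim that $H_i(z_b+1)\leq w+z_b$ for $i=c_l$ with $l>b$. The bound on $a(v,i)$ was noted above. The bound on $y+Q_i(y)$ follows from~(\ref{eq:z1}) for $y\leq z_l$, from~(\ref{eq:z2}) with some $b<j\leq l$ for $z_l<y\leq z_b$, and from~(\ref{eq:z3}) for $y=z_b+1$. Hence
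\[s_i\geq\sigma_b-w\geq0\qquad\text{and}\qquad p_i\leq\sigma_{b-1}+w,\]
and the level is admissible. If $Q_{c_b}(z_b)\geq2w$, then $p_i\leq s_i$. Otherwise $\sigma_b\geq2w/\delta$, so $w+p_i\leq(1+\delta)\sigma_b\leq(1+\delta)(w+s_i)$. This proves (P2).

The left side of (P3) is at most $\sigma_{b-1}+w+z_{b-1}\leq w+x$. Here we use $a(v,\ell)\leq w+z_{b-1}$ if $b=d$, and~(\ref{eq:z1}) if $b<d$.

Condition (P4) follows from~(\ref{eq:z3}) for $y>z_0$. If $z_j<y\leq z_{j-1}$ with $j\leq b$, bound the terms of $c_1,\ldots,c_{j-1}$ by $\sigma_{j-1}$ and apply~(\ref{eq:z2}) to the rest. If $y\leq z_b$, then $y+Q_\ell(y)\leq z_{b-1}$ by~(\ref{eq:z1}), and the other terms sum to at most $\sigma_{b-1}+w$.
\end{proof}

Lowering $y_i$ to the first level with the same value of $Q_i$ preserves admissibility and (P1)--(P4). So each child has only $O(n)$ levels to choose from. To make the choice we use a standard combination of rounding and linear programming, as in scheduling on a fixed number of machines~\cite{JP}.

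\begin{lemma}\label{lem:vectors}
Suppose that each of a set of items has a list of nonnegative rational vectors of dimension $M$, and that one vector per item can be chosen so that each coordinate of their sum is at most $1$. Then a choice with each coordinate at most $1+\delta$ can be found in time $(M/\delta)^{O(M)}$ times a polynomial.
\end{lemma}
\begin{proof}
Call an item small if it has a vector whose coordinates sum to at most $\delta/(2M)$. There are at most $2M^2/\delta$ other items. Round their vectors down to multiples of $\delta^2/(4M^2)$, which changes each coordinate of a sum by at most $\delta/2$. By dynamic programming, list all their rounded sums in $[0,1]^M$, with one choice for each sum.

For each listed sum, solve the linear program that assigns the small items fractionally to their vectors within the remaining capacities. At least one of these programs is feasible. It has one equation per item and $M$ further constraints, so a vertex solution splits at most $M$ items. Give each split item the vector that makes it small. This adds at most $\delta/2$ to each coordinate.
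\end{proof}

\begin{lemma}\label{lem:test}
If $x\geq h(P_v)$, then a partial strategy from $P_v$ to $\bigcup_iF_i(x+1)$ of cost at most $(1+\eps)(w+x)$ can be found in time $2^{O(\eps^{-1}\log^2(1/\eps))}$ times a polynomial.
\end{lemma}
\begin{proof}
We try every $\ell$, so assume that $\ell$ is the last child in the plan of Lemma~\ref{lem:plan}. We first reduce the number of constraints, then find a plan, and finally execute it.

Let $q_i$ be the least value of $Q_i$ at an admissible level. For $0\leq y\leq x$ put
\begin{gather*}
\Phi(y)=\{i\neq\ell\colon Q_i(y)>q_i\},\qquad f(y)=\sum_{i\in\Phi(y)}\min\{r_i,Q_i(y)\},\\
g(y)=w+x-y-\sum_{i\notin\Phi(y)}Q_i(y),
\end{gather*}
where the last sum includes $\ell$. Let $\Phi(-1)$ consist of all $i\neq\ell$, and put $f(-1)=\sum_{i\neq\ell}r_i$ and $g(-1)=w+x-a(v,\ell)$. Of these, only $f$ depends on the chosen levels. Both $\Phi$ and $f$ are nonincreasing. If $i\notin\Phi(y)$ and $i\neq\ell$, then $Q_i(y)\leq q_i\leq r_i$. Therefore (P1), (P3) and (P4) together say that
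\begin{equation}\label{eq:fg}
f(y)\leq g^*(y):=\min\Big\{3w/\delta,\ \min_{-1\leq z\leq y}g(z)\Big\}\qquad(-1\leq y\leq x).
\end{equation}
In particular $g\geq g^*\geq0$.

Let $y^\circ$ be the least $y\geq-1$ with $g^*(y)\leq\delta w$, and let $Z=\Phi(y^\circ)$. If there is no such $y$, let $y^\circ=x+1$ and $Z=\emptyset$. By~(\ref{eq:fg}), $\sum_{i\in Z}q_i\leq\delta w$. For each $i\in Z$ we fix an admissible level with $r_i=q_i$, which does not increase $f$. For $y\geq y^\circ$ we have $\Phi(y)\subseteq Z$, so~(\ref{eq:fg}) now holds there however the other levels are chosen.

For $y<y^\circ$, the function $g^*$ is nonincreasing with values in $(\delta w,3w/\delta]$. Divide this range of $y$ into $O(\delta^{-1}\log(1/\delta))$ intervals, on each of which $g^*$ varies by a factor of at most $1+\delta$. They can be found by binary search, as $g$ consists of $O(n)$ linear parts. We keep~(\ref{eq:fg}) only at the first point of each interval.

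Next put $\tau_i=w+s_i+r_i$. For $\theta=w,(1+\delta)w,(1+\delta)^2w,\ldots$, up to the first value that is at least $5w/\delta$, we require
\begin{equation}\label{eq:theta}
\sum_{i\notin Z\cup\{\ell\},\ \tau_i\leq\theta}r_i\leq(1+\delta)\theta-w.
\end{equation}
The plan of Lemma~\ref{lem:plan} satisfies this, by (P2) for the last child that occurs in the sum.

We now have a feasible system of $M=O(\delta^{-1}\log(1/\delta))$ constraints with positive right sides. Each left side is a sum of nonnegative terms, one for each child, depending only on the level of that child. After scaling, Lemma~\ref{lem:vectors} finds, within the stated time, levels that violate each constraint by a factor of at most $1+\delta$. As $f$ is nonincreasing, these levels satisfy
\begin{equation}\label{eq:fnew}
f(y)\leq(1+\delta)^2g^*(y)\leq(1+3\delta)g(y)\qquad(-1\leq y\leq x).
\end{equation}
In particular $\sum_ir_i\leq4w/\delta$. Put the children in $Z$ first, and order the others by nondecreasing $\tau_i$. For $i\in Z$ we have $p_i\leq\delta w$. For any other $i\neq\ell$, the least $\theta\geq\tau_i$ in~(\ref{eq:theta}) gives
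\[w+p_i+r_i\leq\delta w+(1+\delta)^3\tau_i\leq\delta w+(1+4\delta)\tau_i.\]
If there is no such $\theta$, the same bound holds because $\tau_i>5w/\delta$. Since $r_i\leq2w$, we have $\tau_i\leq3(w+s_i)$. So in all cases
\begin{equation}\label{eq:pnew}
w+p_i\leq(1+13\delta)(w+s_i)=(1+\eps)(w+s_i).
\end{equation}

The strategy has three phases. In the first, for each $i\neq\ell$ in order, clear $vi$ and advance to $F_i(y_i)$. By~(\ref{eq:advance}) and~(\ref{eq:pnew}), this costs at most $w+p_i+(1+\eps)H_i(y_i)\leq(1+\eps)(w+x)$. In the second phase clear $v\ell$. This costs $f(-1)+a(v,\ell)\leq(1+\eps)(w+x)$ by~(\ref{eq:fnew}).

In the third phase put $y_\ell=0$ and, for $y=0,\ldots,x$, advance each child $i$ with $y_i\leq y$ from level $y$ to level $y+1$. Consider one such advance, and let $G=w+x-y-Q_i(y)$. The branch of $\ell$ weighs at most $Q_\ell(y)$, and the branch of each $j\neq\ell$ weighs at most $\min\{r_j,Q_j(y)\}$. These bounds sum to $f(y)-g(y)+w+x-y$, and the bound for $i$ equals $Q_i(y)$. By~(\ref{eq:fnew}), the branches other than $i$ weigh at most $G+3\delta g(y)$.

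We claim that $0\leq g(y)\leq3G$. If $i\notin\Phi(y)$, then $g(y)\leq G$ by definition. If $i\in\Phi(y)$, then $y$ is below an admissible level of $i$, so $y+Q_i(y)\leq x$ and $G\geq w$. Moreover $Q_i(y)\leq r_i\leq2w$, so $g(y)\leq G+Q_i(y)\leq3G$. This proves the claim. By~(\ref{eq:advance}), the advance costs at most
\[(1+9\delta)G+(1+\eps)(y+Q_i(y))\leq(1+\eps)(w+x).\qedhere\]
\end{proof}

For an arbitrary $x$, run this procedure within its time bound. We \emph{accept} $x$ if $\sum_iQ_i(x+1)<w$ and the procedure returns a partial strategy of the stated cost, which can be checked directly. By Lemmas~\ref{lem:profile} and~\ref{lem:test}, every $x\geq h(P_v)$ is accepted. By Corollary~\ref{cor:opt}, $h(P_v)$ is at most the total weight of $T$. Binary search therefore finds an accepted $x$ such that $x=0$ or $x-1$ is rejected. Then $x\leq h(P_v)$, and $\hat h(v)=x$ satisfies (A1) and (A2). We have proved the following.

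\begin{theorem}\label{thm:approx}
For a weighted tree $T$ and $0<\eps\leq1/2$, a connected search strategy with at most $(1+\eps)\csn(T)$ searchers can be found in time $2^{O(\eps^{-1}\log^2(1/\eps))}$ times a fixed polynomial in the length of the input.\qed
\end{theorem}

\section{Lower bounds}
\label{sec:hard}

\subsection{Trees of bounded degree}

For a permutation $\pi$ of $\{1,\ldots,m\}$, $m\geq2$, let $T^\pi$ consist of a path $v_1\cdots v_m$ and paths $v_iu_il_i$, $i=1,\ldots,m$. Put $w(v_i)=m$ and $w(u_il_i)=m+\pi(i)$. All other weights are $1$.

\begin{lemma}\label{lem:sort}
We have $\csn(T^\pi)=2m$. A fixed sequence of moves is optimal for at most $2^{m-1}$ permutations $\pi$.
\end{lemma}
\begin{proof}
One edge has weight $2m$. With $2m$ searchers we can clear $v_1u_1,v_1v_2,v_2u_2,\ldots,v_mu_m$, and then the edges $u_il_i$ in increasing order of $\pi(i)$.

In any strategy with $2m$ searchers, no $v_j$ is guarded while an edge $u_il_i$ is cleared. Let $u_il_i$ be the $p$th such edge to be cleared, where $p\geq2$. The path has been reached by then, so all edges meeting it are clear, and $m-p$ other vertices $u_j$ are guarded. Hence $\pi(i)\leq p$. Assigning the values of $\pi$ for $p=2,\ldots,m$ in turn, we have two possibilities each time, and the remaining value is then determined.
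\end{proof}

A decision tree that finds optimal strategies for all $T^\pi$ thus has at least $m!/2^{m-1}$ leaves.

\begin{theorem}\label{thm:sort}
An algorithm that accesses the weights only through tests with a bounded number of outcomes needs $\Omega(n\log n)$ tests in the worst case to output an optimal strategy, even for $\Delta=3$.\qed
\end{theorem}

The algorithm of Section~\ref{sec:exact} is of this kind.

\subsection{A selection problem}

We use two hypotheses on the satisfiability of CNF formulas with clauses of arbitrary width. See~\cite{MIT} for their present status.
\begin{description}
\item[CNF hypothesis~\cite{Cygan}.] For no $\gamma>0$ can formulas with $N$ variables and $m$ clauses be decided in $(2-\gamma)^Nm^{O(1)}$ time.
\item[Satisfiability Hypothesis~\cite{SH}.] For no $\gamma>0$ can formulas of length $L$ be decided in $O(2^{L^{1-\gamma}})$ time.
\end{description}

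An instance of \textsc{Selection} consists of integers $1\leq t\leq N$, nonnegative integers $f_i(0)\geq\cdots\geq f_i(m-1)$ for each $i=1,\ldots,N$, and nonnegative integers $B(0),\ldots,B(m-1)$. A solution is a set $I\subseteq\{1,\ldots,N\}$ with $|I|=t$ such that
\[\sum_{i\in I}f_i(j)\leq B(j)\qquad(j=0,\ldots,m-1).\]
The \emph{magnitude} $G$ of the instance is $N+1$ plus the largest of the numbers $f_i(j)$ and $B(j)$.

\begin{lemma}\label{lem:cnf}
Satisfiability of a CNF formula with $N$ variables and $m$ clauses reduces in polynomial time to $N$ instances of \textsc{Selection} with the same $N$ and $m$ and with $G=O(Nm)$.
\end{lemma}
\begin{proof}
We may assume that no variable occurs twice in a clause. Test the all-false assignment separately. Let $e_{ij}$ be $-1$ if variable $i$ occurs positively in clause $j$, $1$ if it occurs negatively, and $0$ otherwise. Let $\nu_j$ be the number of negative literals in clause $j$. If $I$ is the set of true variables, then clause $j$ has $\nu_j-\sum_{i\in I}e_{ij}$ true literals. For each $t=1,\ldots,N$ put
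\[f_i(j)=2(m-j)+e_{ij},\qquad B(j)=2t(m-j)+\nu_j-1.\]
These numbers are positive and $f_i$ is nonincreasing. The solutions are exactly the satisfying assignments with $t$ true variables.
\end{proof}

\begin{lemma}\label{lem:linear}
Satisfiability of a CNF formula of length $L$ reduces in polynomial time to an instance of \textsc{Selection} with $G=O(L)$.
\end{lemma}
\begin{proof}
By the standard transformations we may assume that each clause has at most three literals, that each variable occurs at most three times~\cite{Tovey}, and that the total number $t$ of variables and clauses is $O(L)$. Number the variables, the clauses and the occurrences of literals together by $1,\ldots,u$, so that $u\leq4t$.

For each variable and truth value, form the set consisting of the variable and the occurrences that this value makes false. For each clause and each nonempty set of its occurrences, form the set consisting of the clause and these occurrences. We get $N\leq7t$ sets, each of size at most $4$. The formula is satisfiable if and only if some $t$ of them partition $\{1,\ldots,u\}$.

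Give each set eight \emph{tokens}: the numbers $e$ and $-e$ for each of its elements $e$, padded with zeros. The \emph{target} is the multiset consisting of $\pm1,\ldots,\pm u$ and $8t-2u$ zeros. For $j=0,\ldots,2u-1$, let $f_i(j)$ count the tokens of the $i$th set that exceed $j-u$, and let $B(j)$ count those of the target. A token $e$ is counted for exactly $e+u$ values of $j$. Hence $\sum_jf_i(j)=8u$ and $\sum_jB(j)=8tu$.

It follows that $t$ sets satisfy all the inequalities if and only if they satisfy all of them with equality. This means that their tokens form the target, that is, that they are a partition. Finally $f_i(j)\leq8$ and $B(j)\leq8t$, so $G=O(t)$.
\end{proof}

\subsection{Reducing \textsc{Selection} to connected searching}

Given an instance of \textsc{Selection}, put $y_j=2G-N-B(j)$, so that $G<y_j\leq2G-N$. We build a \emph{spider} $T$, that is, a center $o$ with paths attached to it, called legs. All edges have weight $1$, and $w(o)=3G$. There are $N+3$ legs. Read from the center outwards, their vertices have the following weights:
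\begin{align*}
\text{leg }X\colon\quad&3G-N+t,\ \ 2G,\ \ 4G-N,\ \ 1;\\
\text{legs }Y,Y'\colon\quad&3G+1,\ \ 2G,\ \ 4G-N,\ \ 1;\\
\text{leg }i\in\{1,\ldots,N\}\colon\quad&1+f_i(0),\ \ 1+f_i(0)+y_0,\ \ \ldots,\\
&1+f_i(m-1),\ \ 1+f_i(m-1)+y_{m-1},\ \ 1,\ \ 4G-N,\ \ 1.
\end{align*}
The vertex listed with weight $1+f_i(j)+y_j$ is the $j$th \emph{hill} of leg $i$. The neighbor of a leaf is a \emph{gate}; its weight $4G-N$ exceeds $3G$.

\begin{lemma}\label{lem:spider}
The instance has a solution if and only if $\csn(T)\leq6G$.
\end{lemma}
\begin{proof}
Let $I$ be a solution. We search $T$ as follows.
\begin{description}
\item[Step 1.] Start at the leaf of $Y'$ and go to $o$. Clear each leg $i\notin I$ up to the vertex of weight $1$ before its gate. A hill costs at most $3G+(N-t)+f_i(j)+y_j\leq6G$.
\item[Step 2.] Clear $X$ up to its second vertex, at cost $3G+(N-t)+(3G-N+t)=6G$.
\item[Step 3.] Go to the first vertex of each leg in $I$. The numbered legs now hold at most $N+B(0)\leq G-1$ guards, so the cost is below $6G$. Then clear $Y$ up to its second vertex. This releases $o$ and costs at most $2G+(G-1)+(3G+1)=6G$.
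\item[Step 4.] For $j=0,\ldots,m-1$, take each leg of $I$ over its $j$th hill to the next vertex. As each $f_i$ is nonincreasing, this costs at most $4G+N+\sum_{i\in I}f_i(j)+y_j\leq6G$.
\item[Step 5.] Finish $X$, at cost $2G+N+(4G-N)=6G$. Then finish $Y$ and the numbered legs, which costs less.
\end{description}

Conversely, consider a strategy with $6G$ searchers. Leg $Y$ or $Y'$ can be entered from $o$ only along the last contaminated edge at $o$. So the strategy starts inside one of them, say $Y'$, and $Y$ is entered last. We ignore $Y'$ and its guards from now on.

No gate can be reached while $o$ is guarded, so during that time each entered leg holds at least one guard. By the weight of the first vertex of $X$, at most $N-t$ numbered legs are entered before $X$. Let $I$ consist of $t$ of the others. Between the entries to $X$ and $Y$, the center and $X$ hold at least $5G$ guards, so no hill is reached in this period.

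Fix $j$, and consider the first move that reaches a gate or the $j$th hill of a leg in $I$. It takes place after $Y$ has been entered. Just before it, $X$ and $Y$ hold at least $2G$ guards each, each leg $i\in I$ holds at least $1+f_i(j)$, and each other numbered leg holds at least one.

The move cannot reach the gate of a numbered leg, since that would cost at least $8G-N>6G$. If it reaches the gate of $X$ or $Y$, it costs at least $6G+\sum_{i\in I}f_i(j)$. If it reaches a hill, it costs at least
\[4G+N+y_j+\sum_{i\in I}f_i(j)=6G-B(j)+\sum_{i\in I}f_i(j).\]
In both cases $\sum_{i\in I}f_i(j)\leq B(j)$, so $I$ is a solution.
\end{proof}

The spider has $\Delta=N+3$ and $n=\Theta(Nm)$ vertices, and its weights are $O(G)$. We combine Lemma~\ref{lem:spider} with Lemma~\ref{lem:cnf} for part (a) below, and with Lemma~\ref{lem:linear} for part (b). For the last claim of (b), note that an approximation with $\eps=1/(k+1)$ decides whether $\csn(T)\leq k$.

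\begin{theorem}\label{thm:hard}
Let $0<\gamma<1$. The following statements hold even for spiders with unit edge weights and vertex weights $O(n)$.
\begin{enumerate}
\item[\textup{(a)}] Under the CNF hypothesis, $\csn(T)$ cannot be computed in $(2-\gamma)^\Delta n^{O(1)}$ time.
\item[\textup{(b)}] Under the Satisfiability Hypothesis, whether $\csn(T)\leq k$ cannot be decided in $2^{O(k^{1-\gamma})}n^{O(1)}$ time, and no $(1+\eps)$-approximation scheme runs in $2^{O((1/\eps)^{1-\gamma})}n^{O(1)}$ time.\qed
\end{enumerate}
\end{theorem}

\section{Conclusions}
\label{sec:conclusions}

Finding an optimal connected search strategy for a weighted tree of bounded degree takes $\Theta(n\log n)$ time in the comparison model. For general trees the time is $O(2^\Delta n\log n)$, and the base $2$ is optimal under the CNF hypothesis. Every ratio $1+\eps$ can be achieved in polynomial time, and under the Satisfiability Hypothesis the best possible dependence on $\eps$ is $2^{(1/\eps)^{1\pm o(1)}}$.

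We do not know whether the factor $\log^2(1/\eps)$ can be removed from the exponent in Theorem~\ref{thm:approx}. Theorem~\ref{thm:hard} does not exclude this.

\end{document}
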